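# Fisher information of blob sizes locates connectivity transitions in complex patterns: a proof for the Gray-Scott model

Claude

*Autonomous unpublished manuscript*

## Abstract

Lines of high Fisher information in the blob-size distribution of Gray-Scott patterns have been interpreted as phase transitions, on numerical evidence. We prove a corrected form of this interpretation. We consider the Gray-Scott Euler scheme, or any smooth local dynamics with the same symmetry, after a fixed number of steps from random initial data and with arbitrarily weak readout noise. If blobs are weighted by their area, the Fisher information is locally unbounded exactly where the pattern undergoes a percolation transition. For almost every binarization threshold, its ridges in the plane of the two rate parameters are exactly the phase boundary. If blobs are weighted equally, as in the original proposal, the Fisher information has a bounded integral across every transition, and for some initial data it is bounded outright. The Fisher information per pixel of the whole image is always bounded. We also give a non-parametric estimator with an error bound.

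## I. INTRODUCTION

A phase transition changes the statistics of a system abruptly, so one can hope to find it without knowing an order parameter. Information geometry measures such changes by the Fisher information matrix. For Gibbs ensembles its entries are derivatives of order parameters, and Prokopenko *et al.* [1] conjectured that their divergence or maximization signals transitions more generally.

Har Shemesh, Quax, Hoekstra and Sloot [2] tested this on the Gray-Scott patterns classified by Pearson [3]. They binarized simulated images, collected the sizes of the connected "blobs", and mapped the Fisher information of the size distribution. The map has ridges between visually different patterns. They noted that these are hard to interpret, since no theory says how high a ridge should be.

Later work improved the estimators and widened their use. Arnold *et al.* [4] proved that several machine-learning indicators are lower bounds on the square root of the Fisher information. Kasatkin *et al.* [5] estimate the matrix with classifiers, and there are recent applications to neural systems and flocking [6]. Bakker and Giomi [7] obtained a Gray-Scott map similar to that of Ref. [2] from the maximum mean discrepancy. To our knowledge, no such map has been proved to find the transitions of a pattern-forming system, or to be free of false ones.

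We have two goals. The first is to prove both properties for the transitions at which blobs merge into an infinite network. This requires a change in the method: one samples a random *pixel* and records the size of its blob, instead of sampling a random blob. The second is to show that the change matters. Neither the original distribution nor the distribution of the whole image gives a reliable divergence.

The proofs use tools from percolation theory, chiefly the exploration martingale [8,9] and Hutchcroft's differential inequality for cluster sizes [10]. Gray-Scott patterns need not be positively correlated, and we handle this with the strategy of Muirhead, Rivera and Vanneuville [11]. Lemmas 1–3 adapt these known methods. Our contribution is Theorems 1–3.

Section II collects facts about Fisher information and Section III defines the model. Section IV states the results, Section V proves them, and Section VI discusses their scope.

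## II. FISHER INFORMATION AND CRITICALITY

Let $Y$ take finitely many values $s$, with probabilities $P_s(z)>0$ that depend smoothly on parameters $z$. The Fisher information matrix is

$$g_{\mu\nu}=\sum_s\frac{\partial_\mu P_s\,\partial_\nu P_s}{P_s}.\tag{1}$$

For a unit vector $e$ we write $g(e)=g_{\mu\nu}e^\mu e^\nu$, and $\partial_e$ for the derivative along $e$. Replacing $Y$ by a function of $Y$, or smoothing its law with a fixed kernel, cannot increase $g(e)$. The Cauchy-Schwarz inequality gives the Cramér-Rao bound in the form

$$(\partial_e\,\mathbb EY)^2\le g(e)\,\mathbb EY^2 .\tag{2}$$

Keeping one term of Eq. (1) gives $g(e)\ge4(\partial_e\sqrt{P_s})^2$. Hence, along the segment from $z$ to $z'$, with direction $e$ and arclength $t$,

$$\int g(e)\,dt\ \ge\ \frac{4\big(\sqrt{P_s(z')}-\sqrt{P_s(z)}\big)^2}{|z'-z|}.\tag{3}$$

For a Gibbs ensemble, $g$ is the Hessian of $\ln Z$ and therefore a derivative of order parameters [1]. Blob sizes have no such form, and Eq. (2) alone forces no divergence, because both $\partial_e\mathbb EY$ and $\mathbb EY^2$ grow near a transition. Equations (8) and (11) below replace the two Gibbs relations.

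## III. THE GRAY-SCOTT MODEL

### A. Dynamics and readout

On $\mathbb Z^2$, with the five-point Laplacian, one Euler step is

$$\begin{aligned}u&\mapsto u+\Delta t\,[D_u\nabla^2u-uv^2+F(1-u)],\\ v&\mapsto v+\Delta t\,[D_v\nabla^2v+uv^2-(F+k)v].\end{aligned}\tag{4}$$

The parameters $\theta=(F,k)$ lie in a bounded open convex set $\Theta$. The initial state is random and statistically homogeneous. For example, start from $(u,v)=(1,0)$, make each site independently the center of a seed square with a small probability, and add independent bounded noise. Let $h_x(\theta)$ be the value of $v$ at $x$ after $T$ steps, where $T$ is arbitrary but fixed.

Write $B_r(x)$ for the sites within Euclidean distance $r$ of $x$, and $B_r=B_r(0)$. We use only the following property.

**Assumption.** There are independent, identically distributed variables $\eta_y$, whose law does not depend on $\theta$, such that
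$$h_x(\theta)=H\big(\theta;(\eta_{x+y})_{y\in B_R}\big).$$
The function $H$ is invariant under quarter turns of $B_R$ and is $C^2$ in $\theta$. It is bounded by a constant $K$, as are the norms of its first two $\theta$-derivatives.

The Gray-Scott scheme satisfies this, because $h_x$ is a polynomial in $\theta$ and in the bounded initial values within distance $T$ of $x$.

We binarize at a threshold $\ell$, with independent standard Gaussians $\zeta_x$ and any amplitude $\sigma>0$:

$$\omega_x=\mathbf 1\{h_x(\theta)+\sigma\zeta_x>\ell\}.\tag{5}$$

A pixel is *on* if $\omega_x=1$ and *off* otherwise. We set $z=(F,k,\ell)$. Varying $\ell$ requires no new simulation.

Given $\eta$, the pixels are independent, and $x$ is on with probability $p_x=\Phi((h_x-\ell)/\sigma)$, where $\Phi$ is the normal distribution function. We restrict $\ell$ to $[-\ell_0,\ell_0]$. Here $\ell_0$ is so large that, for $|\ell|\ge\ell_0-1$, the rarer state has probability below $1/100$ at every pixel. On this interval $p_x\in[\delta,1-\delta]$ for some $\delta>0$. Positive constants $c,C$ depend only on $K,R,\sigma,\ell_0,\Theta$ and may change from line to line.

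### B. Complex patterns

A *blob* is a nearest-neighbor connected component of on pixels. Let $\mathcal C$ be the blob of the origin, which is empty if the origin is off. Define

$$P_\infty(z)=\mathbb P(|\mathcal C|=\infty),\qquad \ell_c(\theta)=\sup\{\ell:P_\infty(\theta,\ell)>0\}.$$

Peierls' argument gives $|\ell_c|\le\ell_0-1$. The *spot phase* $\ell>\ell_c(\theta)$ contains only finite spots and stripes. The *network phase* $\ell<\ell_c(\theta)$ contains an infinite blob, such as a connected labyrinth.

By Eq. (5),

$$\omega(\theta',\ell')\le\omega(\theta,\ell)\quad\text{whenever}\quad \ell'\ge\ell+K|\theta-\theta'|,\tag{6}$$

so $\ell_c$ is Lipschitz. At a fixed threshold, the set
$$\Sigma_\ell=\{\theta:\ell_c(\theta)=\ell\}$$
therefore separates the two phases in the $F$-$k$ plane.

### C. Probabilistic description

Fix a size cutoff $S\ge2$ and put

$$Y=\min(|\mathcal C|,S),\qquad P_s=\mathbb P(Y=s),\qquad\chi_S=\mathbb EY.\tag{7}$$

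We call $(P_s)_{s=0}^S$ the *area-weighted* distribution and denote its Fisher information by $g^S$. It is nondecreasing in $S$, since a smaller cutoff gives a function of $Y$.

The number of blobs of size $s$ per pixel is $n_s=P_s/s$, for $1\le s<S$. With $\kappa_S=\sum_sn_s$, the *count-weighted* distribution is $n_s/\kappa_S$. This is the weighting of Ref. [2], before smoothing. We denote its Fisher information by $\tilde g^S$.

A point is a *ridge point* if the supremum of $\operatorname{Tr}g^S$ over each of its neighborhoods tends to infinity with $S$. For the map at fixed $\ell$ we use $g^S_{FF}+g^S_{kk}$ and neighborhoods in $\Theta$. Thus a ridge keeps growing with the cutoff, while any other peak saturates.

## IV. RESULTS

### A. Two dimensional phase map

**Theorem 1.**

(a) *A point $(\theta,\ell)$ is a ridge point if and only if $\ell=\ell_c(\theta)$.*

(b) *For every fixed $\ell$, all ridge points of the $F$-$k$ map lie in $\Sigma_\ell$. For Lebesgue-almost every $\ell$, the ridge set equals $\Sigma_\ell$, and this set is the common boundary of the two phases.*

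No smoothness of the phase boundary is assumed, and the pattern need not be monotone in $F$ or $k$.

### B. One dimensional transitions

**Theorem 2.**

(a) *For all $z$ and $S$,*
$$c\,\big|\partial_\ell\ln\chi_S\big|\ \le\ g^S_{\ell\ell}\ \le\ C\chi_S .\tag{8}$$

(b) *For every $\theta$ and $0<\epsilon\le1$ there is a constant $C_{\theta,\epsilon}$ such that*
$$\int_{\ell_c-\epsilon}^{\ell_c+\epsilon}g^S_{\ell\ell}\,d\ell\ \ge\ c\ln S-C_{\theta,\epsilon}.\tag{9}$$
*Any sequence of maximizers of $\ell\mapsto g^S_{\ell\ell}(\theta,\ell)$ converges to $\ell_c(\theta)$ as $S\to\infty$.*

(c) *At $\ell=\ell_c(\theta)$,*
$$g^S_{\ell\ell}\ \ge\ \frac{c}{\mathbb P(|\mathcal C|\ge c\sqrt S)}.\tag{10}$$

(d) *Suppose that along a segment with direction $e$, the function $\ell_c(\theta)-\ell$ vanishes at an interior point and has a nonzero derivative there. Then $\int g^S(e)\,dt\to\infty$ along the segment.*

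Equation (8) holds without a Gibbs structure. In it, the logarithm of the mean blob size plays the part of the order parameter.

### C. Effect of the weighting

**Theorem 3.**

(a) *For every direction $e$,*
$$\tilde g^S(e)\le\delta^{-5}\big(\partial_e^2\kappa_S+C\big).\tag{11}$$
*Along every segment, $\int\tilde g^S(e)\,dt\le C$ uniformly in $S$.*

(b) *Everywhere, $\tilde g^S(e)\le C\ln\ln\big(16+g^S(e)\big)$.*

(c) *Suppose $h_x(\theta)=h(\theta)$ is deterministic, as it is for uniform initial data. Then $\tilde g^S(e)\le C$ for all $z,e,S$. At the transition, however, $g^S_{\ell\ell}\ge cS^{\alpha}$ with an absolute constant $\alpha>0$.*

(d) *The Fisher information of the joint law of any $N$ pixels is at most $CN$ in every direction.*

Part (c) is a counterexample, within the Gray-Scott model, to the divergence form of the conjecture tested in Ref. [2]. Its transition surface is $\ell=h(\theta)-\sigma\Phi^{-1}(p_c)$, where $p_c$ is the threshold of site percolation.

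This surface does produce lines in the $F$-$k$ plane, because the polynomial $h$ is nonconstant when the initial values satisfy $u_0v_0\ne0$ and $T\ge1$. Indeed, each step multiplies $v$ by $1+\Delta t(uv-F-k)$. On the line $F+k=u_0v_0+1/\Delta t$, the first factor has a simple zero and all later factors equal $-\Delta t\,u_0v_0$.

Part (d) shows that the whole-configuration Fisher information, which the methods of Refs. [4,5] approximate, has no divergence per pixel at these transitions. This is consistent with Theorem 1, since one blob can involve arbitrarily many pixels.

### D. Effect of the grid size

Run the model on an $L\times L$ torus with $L>2(S+R)$. Let $\hat P_s(z)$ be the fraction of pixels in one image whose blob size, capped at $S$, equals $s$. Define

$$\hat G=\frac4{\Delta^2}\sum_{s=0}^S\Big(\sqrt{\hat P_s(z+\Delta e)}-\sqrt{\hat P_s(z)}\Big)^2,$$

and let $G$ be the same expression with $P_s$ in place of $\hat P_s$.

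**Proposition 4.** *For fixed $S$, $G\to g^S(e)$ as $\Delta\to0$. Moreover,*
$$\mathbb E\big(\sqrt{\hat G}-\sqrt G\big)^2\le\frac{CS^3}{L^2\Delta^2},$$
*whether or not the two images share their random seed.*

The map of Theorem 1 can therefore be estimated consistently from one image per parameter value, using only histograms.

## V. METHODS

### A. The score of a blob

Reveal the origin. Then, by a fixed rule, reveal one at a time the unseen neighbors of the known part of $\mathcal C$. Stop when the blob is complete or $S$ of its pixels have been found. The revealed pixels $x_1,\dots,x_\tau$ determine $Y$, and $\tau\le4Y+1$.

Given $\eta$, the probability of a run is a product of factors $p_{x_i}$ or $1-p_{x_i}$. Its logarithmic derivative along $e$ is $M=M_\tau$, where

$$M_t=\sum_{i\le\min(t,\tau)}\frac{\omega_{x_i}-p_{x_i}}{p_{x_i}(1-p_{x_i})}\,\partial_ep_{x_i}.$$

This is a martingale with increments bounded by $C$. The second logarithmic derivative $Q$ satisfies $|Q|\le C\tau$. Summing over the finitely many runs and averaging over $\eta$ gives

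$$\partial_eP_s=\mathbb E[M;Y=s],\qquad\partial_e^2P_s=\mathbb E[M^2+Q;Y=s].\tag{12}$$

By Cauchy-Schwarz,

$$(\partial_eP_s)^2/P_s\le\mathbb E[M^2;Y=s].\tag{13}$$

Since $\mathbb EM^2\le C\,\mathbb E\tau$ and $\chi_S\ge\delta$, we obtain

$$g^S(e)\le C\chi_S.\tag{14}$$

In the network phase we treat the last bin separately. Because $\mathbb EM=0$, we have $\partial_eP_S=-\mathbb E[M;Y<S]$. Also $P_S\ge P_\infty$ and $|M|\le C\tau$. Hence

$$g^S(e)\le\frac C{P_\infty}\,\mathbb E\big[(1+|\mathcal C|)^2;|\mathcal C|<\infty\big].\tag{15}$$

### B. A differential inequality

The image is a function of the independent *inputs* $\xi_y=(\eta_y,\zeta_y)$. Let $A$ be an increasing event depending on finitely many pixels. A pixel is *pivotal* if flipping it changes whether $A$ occurs. Let $D_y$ be the event that the pixels outside $B_R(y)$ do not decide $A$. Changing $\xi_y$ can affect $A$ only on $D_y$.

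On $D_y$, some assignment of the pixels in $B_R(y)$ makes one of them pivotal. Given $\eta$ and the outside pixels, this assignment has probability at least $\delta^{|B_R|}$. So

$$\mathbb P(D_y)\le C\sum_{x\in B_R(y)}\mathbb P(x\text{ pivotal}).\tag{16}$$

Apply Russo's formula given $\eta$, and use $-\partial_\ell p_x\ge c$. With Eq. (16) this gives

$$-\partial_\ell\mathbb P(A)\ge c\sum_y\mathbb P(D_y).\tag{17}$$

Write $\psi_n=\mathbb P(|\mathcal C|\ge n)$, so that $\chi_n=\sum_{j=1}^n\psi_j$. The next lemma adapts Hutchcroft's argument [10].

**Lemma 1.** *For $n\ge1$, $\ -\partial_\ell\psi_n\ge c\,n\psi_n/\chi_n$.*

*Proof.* Let $f$ be the indicator of $A=\{|\mathcal C|\ge n\}$, which is decided within $B_n$. Suppose an algorithm queries distinct inputs $y_1,\dots,y_m$ adaptively and determines an indicator $w$. The two-function OSSS inequality [12] gives

$$\operatorname{Cov}(f,w)\le\sum_y\mathbb P(y\text{ queried})\,\mathbb P(D_y).\tag{18}$$

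We recall why. Let $\xi^t$ be $\xi$ with the first $t$ queried inputs resampled. Then $\xi^m$ has the law of $\xi$ and is independent of $w$. So the covariance equals $\mathbb E[w(f(\xi)-f(\xi^m))]$, which we expand as a telescoping sum. Given the first $t-1$ answers, $y_t$ is known, $\xi^{t-1}$ has the law of $\xi$, and $\xi^t$ differs from it only at $y_t$. The $t$-th term is thus conditionally at most $\mathbb P(D_{y_t})$, which proves Eq. (18).

Now fix $\lambda\ge1$ with $e^{-\lambda}\le\delta/2$, and mark the sites of $B_n$ independently with probability $1-e^{-\lambda/n}$. Let $w$ indicate that the blob of the origin within $B_n$ contains a mark. Since $\mathbb Ew\le1-\delta$,

$$\operatorname{Cov}(f,w)\ge\psi_n\big[(1-e^{-\lambda})-(1-\delta)\big]\ge\delta\psi_n/2.$$

Given the marks, determine $w$ by exploring the blobs of all marked sites within $B_n$. To reveal a pixel, query the inputs within distance $R$ of it. Then $y$ is queried only if some site of $B_{R+2}(y)$ is marked or lies in a blob containing a mark. This has probability at most

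$$C\big(\lambda/n+\mathbb E[1-e^{-\lambda|\mathcal C|/n}]\big)\le C\chi_n/n.$$

As $f$ is independent of the marks, we may average Eq. (18) over them. Equation (17) completes the proof. ∎

We use Lemma 3.1 of Duminil-Copin, Raoufi and Tassion [13]. It concerns a convergent, uniformly bounded sequence of nonnegative, nondecreasing, differentiable functions on $[0,\beta_0]$ with $f_n'\ge nf_n/\sum_{j<n}f_j$. It gives a $\beta_1$ such that $f_n(\beta)$ decays exponentially for $\beta<\beta_1$, and $\lim f_n(\beta)\ge\beta-\beta_1$ for $\beta>\beta_1$.

Take $f_n=\psi_n/c$ and $\beta=\ell_0-\ell$, and note that $\chi_n\le\sum_{j=0}^{n-1}\psi_j$. We obtain

$$\psi_n\text{ decays exponentially for }\ell>\ell_c,\qquad P_\infty\ge c(\ell_c-\ell)\text{ for }\ell<\ell_c.\tag{19}$$

For off pixels we allow diagonal steps, as planar duality requires. Let $\ell_c^*$ be the threshold above which they percolate, and let $\psi_n^*$ be the tail of their cluster size. The same proof shows that $\psi^*_n$ decays exponentially for $\ell<\ell_c^*$.

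### C. Absence of an intermediate phase

**Lemma 2.** *For every $\theta$, $\ell_c\le\ell_c^*$.*

We use Zhang's argument [14, Sec. 11.3], replacing positive correlations by a sharp threshold as in Ref. [11]. A half-plane theorem related to Step 1 is proved in Ref. [15].

*Proof. Step 1: two arm estimates.* Fix $\ell$. Let $\pi(a,b)$ be the probability that the image restricted to $B_b\setminus B_a$ has two distinct blobs crossing this annulus. Then

$$\pi(a,b)\to0\quad\text{as }b\to\infty.\tag{20}$$

Otherwise, with positive probability, there would be two infinite blobs in the complement of $B_a$. Switching off $B_a$ would give two in the plane. This contradicts the Burton-Keane theorem [16], by which a translation-invariant field with conditional probabilities in $[\delta,1-\delta]$ has at most one infinite cluster. The same holds for off clusters.

For a unit vector $\nu$ and $a>R$, let $W$ be the event that the half-plane $\{y\cdot\nu>R\}$ contains both an on path and an off path from $B_a$ to the complement of $B_b$. One of the two counterclockwise orders of these crossings has probability at least $\mathbb P(W)/2$. Its image under a half turn has the same probability and depends on disjoint inputs. Together the two events give four alternating crossings. Hence, for every $\nu$,

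$$\mathbb P(W)\le2\sqrt{\pi(a,b)}.\tag{21}$$

*Step 2: pivotal pixels are rare.* For $N\ge2n$, divide the inner boundary of $B_N\setminus B_n$ into four consecutive arcs, related by quarter turns. Let $A_i$ be the event that an on path in the annulus joins arc $i$ to the outer boundary. Define $A_i^*$ likewise for off paths. We claim that

$$m_n(\ell):=\sup_{N\ge2n}\max_x\mathbb P(x\text{ pivotal for }A_1)\to0 .\tag{22}$$

Let $x$ be pivotal. With $x$ on, there is an on path through $x$ from the arc to the outer boundary. With $x$ off, planar duality gives an off path or circuit in the annulus that separates them, and it must contain $x$. It has diameter at least $n/2$, since it blocks the outward rays from both ends of the arc.

Fix $r$. If $x$ is farther than $r+1$ from both circles, the two halves of the on path cross $B_r(x)\setminus\{x\}$ and are not connected there. This has probability at most $\pi(0,r)$.

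Otherwise, let $\nu$ be the radial direction pointing from the nearby circle into the annulus. Put $a=r+R+6$ and fix $b\ge2a$. For large $n$, the part of the annulus in $B_{2b}(x)$ lies in $\{(y-x)\cdot\nu>-r-2\}$. The two paths then realize a translate of $W$, centered at a site nearest to $x-(r+R+3)\nu$. Therefore

$$\limsup_n m_n\le\pi(0,r)+2\sqrt{\pi(r+R+6,b)}.$$

Letting $b\to\infty$ and then $r\to\infty$ proves Eq. (22). Exchanging on and off gives the same result for $A_1^*$.

*Step 3: a sharp threshold.* For an event $A$ in a finite product space, let $I_y$ be the probability that the coordinates other than $y$ leave its conditional probability strictly between $0$ and $1$. The BKKKL inequality [17] states that

$$\sum_yI_y\ge c\,\mathbb P(A)(1-\mathbb P(A))\ln\frac1{\max_yI_y}.$$

For our inputs $I_y\le\mathbb P(D_y)$, so Eqs. (16) and (17) give

$$-\partial_\ell\ln\frac{\mathbb P(A_1)}{1-\mathbb P(A_1)}\ge c\max\Big(0,\ln\frac1{Cm_n(\ell)}\Big).$$

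By Eq. (22) and Fatou's lemma, the integral of the right side over any interval tends to infinity with $n$.

Suppose that $\ell_c^*<\ell_1<\ell_2<\ell_3<\ell_c$. At $\ell_3$, symmetry gives $\mathbb P(A_1)\ge P_\infty/4>0$ for all $n$ and $N$. Hence $\mathbb P(A_1)\to1$ at $\ell_2$, uniformly in $N\ge2n$. Starting from $\ell_1$ gives the same for $A_1^*$.

For some $n$, the event $A_1\cap A_2^*\cap A_3\cap A_4^*$ therefore has probability at least $1/2$ at $\ell_2$, for all $N\ge2n$. Then $\pi(n,N)\ge1/2$, contradicting Eq. (20). ∎

**Lemma 3.** *The quantity $\mathbb E[|\mathcal C|^2;|\mathcal C|<\infty]$ is locally bounded on $\{\ell\ne\ell_c(\theta)\}$.*

*Proof.* In the spot phase, Eq. (6) bounds all nearby images by a single image that is still in that phase. Equation (19) then applies.

In the network phase, Lemma 2 and Eq. (6) show in the same way that $\psi_n^*$ decays exponentially, locally uniformly. A finite blob of size at least $n$ containing the origin is surrounded by an off circuit. The circuit passes through some site $(j,0)$ with $j\ge1$, and it has at least $\max(j,\sqrt n)$ sites. Thus

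$$\mathbb P(n\le|\mathcal C|<\infty)\le\sum_{j\ge1}\psi^*_{\max(j,\lceil\sqrt n\rceil)},$$

which decays faster than any power of $n$. ∎

Together with Eqs. (14), (15) and (19), this shows that

$$\sup_S\operatorname{Tr}g^S\ \text{ is locally bounded on }\{\ell\ne\ell_c(\theta)\}.\tag{23}$$

### D. Proof of Theorem 2

(a) The upper bound is Eq. (14). For the lower bound, sum Lemma 1 over $n\le S$. Using $\chi_n\le\chi_S$ and $\mathbb EY^2=\sum_{n\le S}(2n-1)\psi_n$, we get

$$|\partial_\ell\chi_S|\ge c\,\mathbb EY^2/\chi_S.$$

The response therefore grows at least as fast as the second moment divided by the mean. Substituting this once, or twice, in Eq. (2) gives

$$g^S_{\ell\ell}\ge c\,\frac{|\partial_\ell\chi_S|}{\chi_S},\qquad g^S_{\ell\ell}\ge c\,\frac{\mathbb EY^2}{\chi_S^2}.\tag{24}$$

(b) By Eq. (19), $\chi_S(\ell_c-\epsilon)\ge c\epsilon S$, while $\chi_S(\ell_c+\epsilon)$ is bounded in $S$. Integrating Eq. (8) gives Eq. (9). Outside $(\ell_c-\epsilon,\ell_c+\epsilon)$, $g^S_{\ell\ell}$ is bounded uniformly in $S$, by Eq. (23) and compactness. For large $S$ all maximizers therefore lie in this interval.

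(c) Cauchy-Schwarz gives $(\chi_S/2)^2\le\mathbb EY^2\,\mathbb P(Y\ge\chi_S/2)$. By Eq. (24),
$$g^S_{\ell\ell}\ge c/\mathbb P(Y\ge\chi_S/2).$$
Equations (2) and (14), with $\mathbb EY^2\le S\chi_S$, give $|\partial_\ell\ln\chi_S|\le C\sqrt S$. Hence, by Eq. (19),
$$\chi_S(\ell_c)\ge c\,\chi_S(\ell_c-S^{-1/2})\ge c\sqrt S.$$

(d) Let $z$ be in the spot phase and $z'=(\theta',\ell')$ in the network phase. Apply Eq. (3) to the last bin, whose probability tends to $P_\infty$. By Eq. (19),

$$\lim_{S\to\infty}\int_z^{z'}g^S(e)\,dt\ge c\,\frac{\ell_c(\theta')-\ell'}{|z'-z|}.\tag{25}$$

At a crossing as in (d), the right side stays bounded below as a symmetric interval shrinks to the crossing point. So $\lim_Sg^S(e)$ is not integrable, and monotone convergence gives the claim. ∎

### E. Proof of Theorem 1

Part (a) follows from Eqs. (9) and (23). The first statement of (b) follows from Eq. (23).

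Call $\theta_0$ *flat from above* if, for some integer $m$,

$$\ell_c(\theta)-\ell_c(\theta_0)\le m|\theta-\theta_0|^2\quad\text{for all }\theta\in\Theta.$$

Define *flat from below* in the same way with $-\ell_c$.

Suppose $\theta_0\in\Sigma_\ell$ is flat from neither side. Since $\ell_c$ is bounded, there are $\theta_j\to\theta_0$ with

$$\frac{\ell_c(\theta_j)-\ell}{|\theta_j-\theta_0|^2}\to\infty.$$

There are also points $\theta_j'$ of the spot phase with $|\theta'_j-\theta_0|\le|\theta_j-\theta_0|$. By Eq. (25), the average of $\lim_Sg^S(e)$ over the segment from $\theta_j'$ to $\theta_j$ tends to infinity. So $\theta_0$ is a ridge point, and it lies on the boundary of both phases.

It remains to show that the values of $\ell_c$ at flat points form a null set. This is a Sard-type statement (compare Ref. [18]), which we prove directly. Let $E$ be the set of points flat from a given side with a given $m$. It is closed in $\Theta$, and

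$$|\ell_c(\theta)-\ell_c(\theta')|\le m|\theta-\theta'|^2\quad\text{for }\theta,\theta'\in E.$$

For any square $U$ of area $|U|$, the set $\ell_c(E\cap U)$ thus has diameter at most $2m|U|$. Subsets of $E$ of zero area therefore have images of zero length. By Lebesgue's theorem we need only consider the density points of $E$.

Fix an integer $j$. Every density point lies in a dyadic square $U\subset\Theta$ with $|U\setminus E|<|U|/j^2$. The maximal such squares are disjoint. Cut one of them into $j^2$ equal subsquares, each of which must meet $E$.

Any two points of $E\cap U$ are then joined by a chain in $E$ with at most $3j$ steps, each of squared length at most $5|U|/j^2$. So $\ell_c(E\cap U)$ has diameter at most $15m|U|/j$. The image of the density points has outer measure at most $15m|\Theta|/j$, and $j$ is arbitrary. A countable union over $m$ and the two sides completes the proof. ∎

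### F. Proof of Theorem 3

Since $\kappa_S\ge P_1\ge\delta^5$,

$$\tilde g^S(e)=\frac J{\kappa_S}-\Big(\frac{\partial_e\kappa_S}{\kappa_S}\Big)^2\le\delta^{-5}J,\qquad J=\sum_{s=1}^{S-1}\frac{(\partial_eP_s)^2}{sP_s}.$$

Let $V$ be the event $\{1\le Y<S\}$, on which $\tau\le5Y$. Equation (13) gives $J\le\mathbb E[M^2/Y;V]$.

(a) By Eq. (12),

$$\partial_e\kappa_S=\mathbb E[M/Y;V],\qquad\partial_e^2\kappa_S=\mathbb E[(M^2+Q)/Y;V].$$

Both $|M|/Y$ and $|Q|/Y$ are at most $C$ on $V$. This gives Eq. (11), and also $|\partial_e\kappa_S|\le C$. The integral of $\partial_e^2\kappa_S$ along a segment is a difference of two first derivatives, so it is bounded.

(b) For any integer $m\ge2$, splitting $J$ at $s=m$ gives

$$J\le5\,\mathbb E\max_{1\le t\le5m}\frac{M_t^2}t+\frac{g^S(e)}m.$$

Azuma's maximal inequality states that

$$\mathbb P\Big(\max_{t\le n}M_t^2>\lambda n\Big)\le2e^{-c\lambda}.\tag{26}$$

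Apply it to each dyadic range of $t$. The maximum of $M_t^2/t$ then exceeds $\lambda$ with probability at most $C(\ln m)e^{-c\lambda}$, so its mean is at most $C\ln\ln(16+m)$. Take $m=\lceil2+g^S(e)\rceil$.

(c) The image is now Bernoulli site percolation on $\mathbb Z^2$. This model has no infinite cluster at $p_c$. There is also an $a>0$ such that $\mathbb P_p(n\le|\mathcal C|<\infty)\le Cn^{-a}$, uniformly in $p$ [19, Chaps. 3 and 8].

Equation (26) gives $\mathbb E\max_{t\le n}M_t^4\le Cn^2$. Applying Cauchy-Schwarz on each range $2^j\le Y<2^{j+1}$, we find

$$J\le C\sum_{j\ge0}\mathbb P(2^j\le|\mathcal C|<\infty)^{1/2}\le C.$$

At $p_c$, Eq. (10) gives $g^S_{\ell\ell}\ge cS^{a/2}$.

(d) Given $\eta$, the score of $N$ pixels is a sum of $N$ independent, centered, bounded terms. The argument leading to Eq. (13) bounds the Fisher information by its second moment, which is at most $CN$. ∎

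### G. Proof of Proposition 4

The convergence holds because each $\sqrt{P_s}$ is differentiable.

The capped blob size at $x$ depends only on the inputs in $B_{S+R}(x)$. It therefore has the same law on the torus as in the plane, and it is independent of the capped size at any site farther than $2(S+R)$ away. Hence $\mathbb E\hat P_s=P_s$ and $\operatorname{Var}\hat P_s\le CS^2P_s/L^2$. It follows that

$$\mathbb E\sum_s\Big(\sqrt{\hat P_s}-\sqrt{P_s}\Big)^2\le\sum_s\frac{\operatorname{Var}\hat P_s}{P_s}\le\frac{CS^3}{L^2}.$$

Apply this at $z$ and at $z+\Delta e$, and use the triangle inequality in $\mathbb R^{S+1}$. ∎

## VI. CONCLUSIONS

For connectivity transitions, the picture proposed in Ref. [2] becomes a theorem once blobs are weighted by area. The Fisher information then grows without bound with the size cutoff at the transitions, and saturates everywhere else. This gives a way to read the map without a reference value: one compares peak heights at increasing cutoffs.

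The two weightings behave differently for a simple reason. With equal weights, the Fisher information is controlled by the second derivative of the number of blobs per pixel, and is integrable, like a specific heat. With area weights, it dominates the logarithmic derivative of the mean blob size, and is not integrable.

Our setting differs from the simulations of Ref. [2]. We use bounded, statistically homogeneous initial data, a prescribed threshold and readout noise. Data-dependent thresholds and smoothing bandwidths are not covered. The constants deteriorate as $T\to\infty$ or $\sigma\to0$, so the proofs do not supply practical grid sizes, and they say nothing about those limits. In particular, the onset of spatio-temporal chaos is a long-time phenomenon that we do not treat. Finally, Theorem 3 does not exclude a finite maximum of the count-weighted information near a transition.
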